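# Time and Space in Immediate Observation Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Immediate observation (IO) Petri nets model population protocols with one-way communication. We determine how fast they compute when interactions are random and a bounded error is allowed. We prove a stochastic pruning theorem: in a net with $s$ places, deleting one of $m$ tokens that start on the same place changes the law of the first $t$ time units by at most $4\sqrt{st/m}$. It follows that exact majority and parity on $n$ agents need time $\Omega(n/s)$, whereas two-way protocols solve them with constantly many states in polylogarithmic time. We also give a matching protocol. For every polynomial-time predicate and $n^{\Omega(1)}\le s\le n^{1/3}$, the optimal time is $\kappa/s$ up to factors and additive terms $n^{o(1)}$, where $\kappa$ is the largest count at which a single agent can affect the predicate. For nets that do not depend on $n$ we obtain a gap: counting predicates take logarithmic time, all others need linear time, and linear time suffices for exact majority.

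## 1 Introduction

We study the running time of immediate observation Petri nets (IO nets), the nets that underlie one-way population protocols and networks of catalytic reactions.

In a population protocol [5], $n$ anonymous finite-state agents meet in pairs and must agree on a property of their initial states. In the standard, two-way model both agents update their states. In the immediate observation model [8] one agent reads the state of the other, which does not notice. This is also the asynchronous form of the PULL model of gossip.

The qualitative theory of IO protocols is well understood. If every fair run must be correct, they compute exactly the counting predicates, which cannot distinguish large counts from each other [8]. Esparza, Raskin and Weil-Kennedy [14] proved a Pruning Theorem, which removes superfluous tokens from a run, and derived from it that verification is PSPACE-complete. They named quantitative questions, such as running time, as the next step.

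Running time is measured under a random scheduler, and there it is natural to allow a small probability of error. The trade-off between time and number of states, above all for majority, has been a central question for two-way protocols. Exact majority can be computed without error in time $O(\log n)$ with $O(\log n)$ states [13]. With small error, every Presburger predicate can be computed in polylogarithmic time with constantly many states [17]. These protocols cancel and duplicate tokens in pairs, which is a two-way operation. The classical one-way protocol for majority [7] is also fast, but it needs a margin of about $\sqrt n$ agents. Is this a limit of one-way communication?

The Pruning Theorem does not answer the question, because the run it constructs may be very unlikely. The lower bounds of [1,2,10] concern protocols that never err. The closest earlier result is due to Amir, Aspnes and Lazarsfeld [4]. They show that majority and parity need linear time, and that fast majority needs a margin of $\Omega(\sqrt n)$, in a model where the input agents *never change state* and can only be sampled. In an IO net an input agent can change state to make itself recognizable, and we shall see that this does help. Information-theoretic bounds are also known for gossip with noisy messages [11], and the simulation of two-way by one-way protocols under adversarial scheduling is studied in [12].

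In this paper we show that the limit is real, and we determine it. We prove a probabilistic counterpart of the Pruning Theorem, valid for all IO nets. It implies that exact majority and parity need time $\Omega(n/s)$ with $s$ states. This holds even if the protocol depends on $n$, has leaders, errs with probability $1/3$, and gives each agent unlimited private memory, as long as an agent can display only $s$ different messages. It also implies that a margin of $\sqrt n/\mathrm{polylog}\,n$ is necessary for polylogarithmic time and states. To our knowledge, no polynomial separation between one-way and two-way protocols with bounded error was known.

We then show that the bound is optimal. With $s$ states, an IO protocol can count almost $s$ agents exactly and all at once, although no agent has time to see more than a few of them. Together the two results give the time complexity of every polynomial-time predicate, up to $n^{o(1)}$, for polynomially many states up to $n^{1/3}$. As an application we return to fixed nets, the setting of [14]. We show that in sublinear time errors add nothing to their expressive power, and that a fixed net computes exact majority in linear time.

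## 2 Preliminaries

**Stochastic IO nets.** A *marking* $M$ is a multiset of tokens on a finite set $P$ of *places*, and $|M|$ is its size. An IO transition $(p,o)\mapsto(p',o)$ moves a token from $p$ to $p'$ if another token is on $o$. A *stochastic IO net*, or just *net*, assigns to all places $p,o$ a probability distribution $\mathit{pr}(p,o,\cdot)$ on $P$.

In the *run* from $M$, every token has an independent Poisson clock of rate 1. When the clock of a token on $p$ rings, the token *observes* a uniformly random other token, say on $o$, and moves to $p'$ with probability $\mathit{pr}(p,o,p')$. This is the usual uniform scheduler, and time is the usual parallel time.

**Width.** Places $o,o'$ *display the same message* if $\mathit{pr}(p,o,\cdot)=\mathit{pr}(p,o',\cdot)$ for all $p$. The *width* of a net is the number of different messages. It is at most $|P|$, and can be much smaller (compare [3]).

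**Computing with bounded error.** Fix input places $p_1,\dots,p_k$, an output bit for each place, and a marking of *leaders*. The net is *leaderless* if this marking is empty. For $x\in\mathbb N^k$, the initial marking $M_x$ consists of the leaders and $x_i$ tokens on each $p_i$. A marking is a *$b$-consensus* if all its tokens have output $b$.

The net *computes $\varphi\colon\mathbb N^k\to\{0,1\}$ on size $n$ within time $T$* if, for all $x$ with $|x|=n$ and all $t\ge T$, the run from $M_x$ is in a $\varphi(x)$-consensus at time $t$ with probability at least $2/3$.

**Probability.** We write $d_{\rm TV}$ for total variation distance and $\mathrm{KL}$ for relative entropy. We use the chain rule for $\mathrm{KL}$, Pinsker's inequality $d_{\rm TV}\le\sqrt{\mathrm{KL}/2}$, and $\mathrm{KL}(\beta\|\alpha)\le\sum_z(\beta(z)-\alpha(z))^2/\alpha(z)$.

The notation $\tilde O$ hides factors polylogarithmic in $n$. *With high probability* (w.h.p.) means with probability $1-n^{-c}$, where the constant $c$ can be made as large as we like. We need two standard facts.

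- *Chernoff bound.* A sum of independent $[0,1]$-valued variables with mean $\mu$ is w.h.p. $\mu\pm O(\sqrt{\mu\log n}+\log n)$.
- *Epidemics* [6,16]. Let $H$ be a set of at least $n/3$ of the $n$ tokens, one of which is informed. Suppose a token of $H$ becomes informed when it observes an informed token. Then w.h.p. all of $H$ is informed after time $O(\log n)$. The same holds for synchronous rounds in which every token makes one observation.

## 3 The Time Complexity of a Predicate

One parameter of a predicate governs its complexity. Let $e_i$ be the $i$-th unit vector.

**Definition 1.** The *cutoff* $\kappa_\varphi(n)$ is the least $K$ such that $\varphi(x+e_i)=\varphi(x+e_j)$ whenever $|x|=n-1$ and $x_i,x_j\ge K$.

**Example 1.** Let $k=2$. Exact majority $[x_1>x_2]$ and parity $[x_1\text{ is odd}]$ both have cutoff $\lceil n/2\rceil$. For $1\le c\le n/2$, the predicate $[x_1\ge c]$ has cutoff $c$.

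We state our main result now. Part (a) is proved in Section 4, and part (b) in Sections 5 and 6.

**Theorem 1 (Trade-off Theorem).** *Let $\varphi\colon\mathbb N^k\to\{0,1\}$ and $\kappa=\kappa_\varphi(n)$.*

*(a) Let $n\ge3$. If a net of width $s$, with or without leaders, computes $\varphi$ on size $n$ within time $T$, then $sT\ge\kappa/576$.*

*(b) Let $\varphi$ be decidable in time polynomial in the binary length of its argument, and let $\eta>0$. For all large $n$ and all $s$ with $n^\eta\le s\le n^{1/3}$, some leaderless net with at most $s$ places computes $\varphi$ on size $n$ within time $n^\eta(1+\kappa/s)$, with error probability at most $1/n$.*

Part (b) covers all Presburger predicates. For example, with $n^\sigma$ places and $0<\sigma\le1/3$, the optimal time for majority and for parity is $n^{1-\sigma\pm o(1)}$.

## 4 The Stochastic Pruning Theorem

The theorem of this section says that a token with many twins can be deleted, and the other tokens will not notice for a long time. The *history* of a set of tokens up to time $t$ gives the place of each of them at every time in $[0,t]$.

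**Theorem 2 (Stochastic Pruning Theorem).** *Consider a net of width $s$ and a marking $M$ with $|M|\ge3$. Let $\star$ be a token on a place that holds $m$ tokens in $M$. For every $t\ge0$, the following have total variation distance at most $4\sqrt{st/m}$:*

- *the history up to time $t$ of the tokens other than $\star$, in the run from $M$;*
- *the history up to time $t$ of the run from $M-\star$.*

There is no useful step-by-step coupling of the two runs, because a single difference can spread to all tokens in logarithmic time. We compare likelihoods instead. A token can be noticed only while it displays a rare message, and few tokens can do so at the same time.

### 4.1 Records and Rarity

Let $|M|=n+1$, and call the $n$ tokens other than $\star$ *ordinary*. A *step* is a ring of a clock. The *record* of a run lists, for each step up to time $t$, its time, the observer, the message seen, and the observer's new place. The record determines the history of all tokens.

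For a step and a token $i$ other than the observer, let $r_i\ge1$ be the number of tokens, the observer excluded, that display the same message as $i$ just before the step. The *rarity* of $i$ is
$$X_i=\sum\frac1{r_i},$$
where the sum is over the steps up to time $t$ whose observer is not $i$.

**Lemma 1.** *In the run from $M$ we have $\mathbb E X_\star\le(n+1)st/m$.*

*Proof.* At any step, the tokens displaying a given message contribute 1 in total to $\sum_iX_i$. The expected number of steps is $(n+1)t$, so $\sum_i\mathbb EX_i\le(n+1)st$. By symmetry, the $m$ tokens that start on the place of $\star$ have the same expected rarity. ∎

### 4.2 Proof of the Stochastic Pruning Theorem

Let $\mathsf A$ be the law of the record of the run from $M$. Let $\mathsf B$ be the law obtained when $\star$ is invisible: it makes its own observations as before, but each ordinary token observes a uniformly random other *ordinary* token. Under $\mathsf B$ the ordinary tokens perform the run from $M-\star$. So it suffices to bound $d_{\rm TV}(\mathsf A,\mathsf B)$.

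The two laws differ only in the message seen by an ordinary observer. Consider such a step, given the record so far. Let $z$ be the message of $\star$, let $r=r_\star$, and let $\alpha$ be the distribution of the message seen under $\mathsf B$. Then $\alpha(z)=(r-1)/(n-1)$, and under $\mathsf A$ the message has distribution
$$\beta=\Bigl(1-\frac1n\Bigr)\alpha+\frac1n\mathbf 1_z .$$
Call the step *exposed* if $r=1$, and a *sighting* if it is exposed and the message seen is $z$. Let $S$ be the event that the record contains a sighting. Define a third law $\mathsf C$, which uses $\beta$ at exposed steps and agrees with $\mathsf B$ at all other steps. Put $\delta=\mathbb E_{\mathsf A}X_\star/n$.

At an exposed step $\alpha(z)=0$, so $\beta$ conditioned on not seeing $z$ is $\alpha$. Hence $\mathsf B$ and $\mathsf C$ can be coupled to agree until the first sighting, and
$$d_{\rm TV}(\mathsf B,\mathsf C)\le\mathsf C(S)\le\mathsf A(S)+d_{\rm TV}(\mathsf A,\mathsf C).$$
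Every exposed step contributes 1 to $X_\star$ and is a sighting with probability $1/n$. So $\mathsf A(S)\le\delta$.

The laws $\mathsf A$ and $\mathsf C$ differ only at steps with an ordinary observer and $r\ge2$. At such a step
$$\mathrm{KL}(\beta\|\alpha)\le\frac1{n^2}\Bigl(\frac1{\alpha(z)}-1\Bigr)\le\frac1{n(r-1)}\le\frac2{nr}.$$
The clocks have the same law under $\mathsf A$ and $\mathsf C$. Conditioning on them and applying the chain rule gives $\mathrm{KL}(\mathsf A\|\mathsf C)\le2\delta$, and Pinsker's inequality gives $d_{\rm TV}(\mathsf A,\mathsf C)\le\sqrt\delta$.

Altogether $d_{\rm TV}(\mathsf A,\mathsf B)\le\min(1,\delta+2\sqrt\delta)\le3\sqrt\delta$. By Lemma 1 and $n\ge2$ we have $\delta\le\frac32st/m$, and $3\sqrt{3/2}<4$. ∎

**Remark 1.** The proof also applies to the synchronous PULL model, with $t$ the number of rounds. Treat the $n+1$ observations of a round as steps that all refer to the marking at the start of the round.

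### 4.3 Lower Bounds

*Proof of Theorem 1(a).* Assume $\kappa\ge1$. There are $x,i,j$ with $|x|=n-1$, with $x_i,x_j\ge\kappa-1$, and with $\varphi(x+e_i)=1$ and $\varphi(x+e_j)=0$. Both $M_{x+e_i}$ and $M_{x+e_j}$ become $M_x$ when we delete a token from a place holding at least $\kappa$ tokens.

Consider the event that all tokens of $M_x$ have output 1 at time $T$. Its probability is at least $2/3$ from $M_{x+e_i}$ and at most $1/3$ from $M_{x+e_j}$. Theorem 2, applied twice, gives $1/3\le8\sqrt{sT/\kappa}$. ∎

The net need not compute anything meaningful from $M_x$, and so it may depend on $n$. The same argument handles larger margins.

**Corollary 1.** *Let $m,d\ge1$. If a net of width $s$ outputs the majority within time $T$, with error at most $1/3$, on the inputs $(m+d,m)$ and $(m,m+d)$, then $sT\ge m/(576d^2)$.*

*Proof.* Each input becomes $(m,m)$ after $d$ deletions from a place with more than $m$ tokens. So $1/3\le8d\sqrt{sT/m}$. ∎

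## 5 Programs for IO Nets

We describe the protocol of Theorem 1(b) in a synchronous language. In this section we implement the language by IO nets and write two subroutines.

**Definition 2.** A *program with $h$ labels* runs on $n$ tokens. Each token holds a *label* in $\{\text{blank},1,\dots,h\}$ and $O(\log\log n)$ bits called *flags*, which initially record its input. A deterministic Turing machine with $\tilde O(1)$ states and tape cells acts as *controller*, and halts with an output bit. Each step is a move of the controller or one of three instructions, selected by its state.

- **Local.** Every token updates its flags and label, using private fair coins.
- **Sample.** Every token sees the flags and label of a uniformly random other token, and updates its flags. If its own label is blank, it may copy the label it sees.
- **Or.** The controller learns whether some token has a given flag set.

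Numbers such as $n$ can be built into the controller. The controller can also make the tokens toss coins of a bias $\theta$ that it has computed, up to an error $n^{-c}$, in $\tilde O(1)$ steps. It announces the binary digits of $\theta$ one by one, and each token compares them with random bits.

### 5.1 From Programs to Nets

We synchronize the tokens with logical clocks in the style of Lamport [18]. Related phase clocks appear in [2,6].

**Lemma 2.** *A program with $h$ labels that halts within $t\le n^2$ steps can be simulated by a leaderless net with $\tilde O(h)$ places. W.h.p. the net reaches a consensus on the program's output within time $\tilde O(t)$ and stays in it.*

*Proof.* We first remove Or and the central controller. An Or is an epidemic, and takes $O(\log n)$ Sample steps. Every token keeps its own copy of the controller's state and head position. It also picks a random tape cell and stores the contents of that cell; w.h.p. every cell is picked. Writing is then a Local step, and reading is an Or. This costs a factor $\tilde O(1)$ in steps and in states per token.

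Now give each token an integer $v$, initially 0. On observing a token with value $v'$ it sets $v:=\max(v,v')+1$. Cut time into intervals of length $\tau=C\log n$ for a large constant $C$, and let $\ell=\lceil4e\tau\rceil$. W.h.p. each of the first $n^3$ intervals has two properties.

1. *The minimum value at its end exceeds the maximum at its start.* The old maximum spreads as an epidemic, and afterwards every token observes once more.
2. *The maximum grows by less than $\ell$.* Otherwise the interval contains a chain of $\ell$ observations, each made by, or of, the token that made the previous one. The expected number of such chains is at most $n(2\tau)^\ell/\ell!\le n2^{-\ell}$.

So any two values always differ by at most $\Delta=2\ell$, and it suffices to store them modulo $4\Delta$.

A token is in *phase* $r$ while $\lfloor v/4\Delta\rfloor=r$. Each phase executes one step. An observation raises $v$ by at most $\Delta+1$, so in every phase each token visits the window $\Delta\le(v\bmod4\Delta)\le2\Delta$. It uses its first observation from this window as its sample. At that moment all tokens are in the same phase.

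Until its phase ends, a token remembers its old flags and whether its label was blank. So samples return the contents from before the step, and no token stores two labels. Whether an observation serves as a sample is decided before the observed token is drawn. Hence the samples are independent and uniform. (Should the clocks fail, complete the run of the program with fresh samples.)

By property 1, a phase takes time $O(\log^2n)$. Tokens whose controller has halted keep their output. ∎

### 5.2 Spreading and Estimating

Let $H$ be a flagged set of at least $n/3$ tokens. Some of them, the *seeds*, hold a value in their label or flags, and the others hold none. *Spreading in $H$* consists of $O(\log n)$ Sample steps in which a token of $H$ without a value copies any value it sees in $H$. If there is a seed, then w.h.p. all of $H$ ends with a value. Spreading nearly preserves proportions.

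**Lemma 3.** *Let $g$ map values to $[0,1]$, and let its sum over the seeds be $G\ge\log^4n$. After spreading, the average of $g$ over $H$ is w.h.p. its average over the seeds times $1\pm O(\log^{3/2}n/\sqrt G)$.*

*Proof.* Before some step, let $G'\ge G$ be the sum of $g$ over the tokens of $H$ with a value, and let $u$ tokens of $H$ have none. The step adds a sum of independent $[0,1]$-valued variables with mean $uG'/(n-1)$. So w.h.p. it multiplies $G'$ by
$$\Bigl(1+\frac u{n-1}\Bigr)\Bigl(1\pm O\bigl(\sqrt{\log n/G}\bigr)\Bigr).$$
The same holds for the constant function 1, with the same first factor. Take the quotient, and multiply over the $O(\log n)$ steps. ∎

**Lemma 4.** *Given a flagged set of $y$ tokens, the controller can w.h.p. compute $y\pm\tilde O(\sqrt y+1)$ in $\tilde O(1)$ steps, without changing any label.*

*Proof.* We give a test that compares $y$ with an integer $\theta\in[0,n]$ and is correct w.h.p. if $|y-\theta|\ge\sqrt{y+\theta+1}\,\log^5n$. Binary search with this test proves the lemma.

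Every token joins a second set with probability $\theta/n$. Tokens that lie only in the given set become seeds with value $+1$, and tokens that lie only in the second set become seeds with value $-1$. Let $\sigma$ be the number of seeds.

By the Chernoff bound, the sum of the values has the sign of $y-\theta$ and absolute value at least $\frac12\sqrt{y+\theta+1}\,\log^5n$. Moreover $\sigma=O((y+\theta+1)\log n)$. So $\sigma\ge\frac12\log^5n$, and the mean value of the seeds has absolute value $\Omega(\log^4n/\sqrt\sigma)$.

Spread the values to all tokens. By Lemma 3 with $g(+1)=1$ and $g(-1)=1/2$, the mean $\beta$ keeps its sign and satisfies $|\beta|\ge\log n/\sqrt n$.

Next we amplify $\beta$ by the 3-majority dynamics [9], in which every token adopts the majority of three samples. W.h.p. this replaces $\beta$ by $(3\beta-\beta^3)/2\pm O(\sqrt{\log n/n})$. After $O(\log n)$ repetitions $|\beta|\ge1/2$, with the same sign. Finally, every token adopts the majority of $O(\log n)$ samples. W.h.p. all tokens now hold the correct sign, and an Or reads it. ∎

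## 6 Exact Counting

Counting $b$ tokens one at a time takes $b$ steps. We show that with slightly more than $b$ labels, far fewer steps are enough.

**Theorem 3.** *Fix $0<\gamma\le1/12$. Let $b\le n^{1/3-\gamma}$, and let $h$ be a power of two with $bn^\gamma\le h\le n$. There is a program with $h$ labels that, given a flagged set of at most $b$ tokens, w.h.p. determines its exact size in $\tilde O(n^\gamma)$ steps.*

Call the flagged tokens *sources*. Each source draws a label, and the labels are spread. The frequency of a label, suitably scaled, is then close to an integer, namely the number of sources that drew it. We would like to round each frequency and add the results, but no token can learn the frequencies. So we replace rounding by a polynomial. This leaves only a few power sums of the frequencies to be measured, and they can be obtained from collisions between labels. Polynomials are used in a similar way to estimate the support size of a distribution [19].

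### 6.1 Proof of Theorem 3

Let $m$ be the number of sources. An Or detects $m=0$, so assume $1\le m\le b$. Put $D=\lceil n^\gamma\rceil$. We write $\delta$ for quantities that are $\tilde O(D^{-1/2})$ and $\varepsilon$ for quantities that are $\tilde O(\sqrt{b/n})$. The hidden factors change only a bounded number of times. All claims hold w.h.p.

**Step 1: labels.** Erase all labels, and let every source draw one uniformly from $\{1,\dots,h\}$. Let $m_\ell$ sources draw $\ell$. The probability that some $m_\ell$ exceeds $L$ is at most $h(b/h)^{L+1}\le bn^{-\gamma L}$. So all $m_\ell$ are at most $L$, for a suitable constant $L$.

Each remaining token joins one of two sets $A,B$ by a fair coin. Both sets have size $\frac n2(1\pm\varepsilon)$.

Let $\nu=\lceil2/\gamma\rceil$. By Hermite interpolation there is a fixed polynomial $f(w)=\sum_{j=1}^Jf_jw^j$ with rational coefficients such that
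$$f(i)=i\quad\text{and}\quad f'(i)=\dots=f^{(\nu-1)}(i)=0\qquad\text{for }i=0,\dots,L .$$

**Step 2: frequencies.** For $D$ Sample steps, every blank token of $A$ that sees a source copies its label. Each token of $A$ independently obtains label $\ell$ with probability
$$\frac{m_\ell}m\Bigl(1-\bigl(1-\tfrac m{n-1}\bigr)^D\Bigr)=\frac{m_\ell D}n(1\pm\delta).$$
So $\frac12m_\ell D(1\pm\delta)$ tokens obtain $\ell$. Estimating the total by Lemma 4 gives the controller a number $\hat m=m(1\pm\delta)$.

Now spread the labels in $A$, and let $p_\ell$ be the fraction of $A$ with label $\ell$. Lemma 3, applied to the indicator of $\ell$, gives $p_\ell=\frac{m_\ell}m(1\pm\delta)$. The labels of $A$ do not change any more. Define
$$w_\ell=\hat m\,p_\ell=m_\ell(1\pm\delta).$$
By the choice of $f$ we have $f(w_\ell)=m_\ell\pm O(\delta^\nu)$ for each drawn label, and $f(w_\ell)=0$ for the others. Hence
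$$\sum_\ell f(w_\ell)=m\pm O(b\delta^\nu)=m\pm o(1).\tag{1}$$

**Step 3: power sums.** For a distribution $q$ on the drawn labels, write $\langle w^r,q\rangle=\sum_\ell w_\ell^rq_\ell$. On these labels $w$ lies between $1/2$ and $2L$. So, after scaling by a constant, the Chernoff bound and Lemma 3 apply to $w^r$ for all $r\le J$.

Every token of $B$ samples once, and copies the label if it sees a token of $A$. These labels are spread in $B$. The resulting distribution $q^1$ of labels in $B$ satisfies
$$\langle w^r,q^1\rangle=\langle w^r,p\rangle(1\pm\varepsilon).\tag{2}$$

For $j=1,\dots,J-1$ we proceed as follows. Every token of $B$ samples once. It *survives* if it sees a token of $A$ with its own label, and otherwise it erases its label. A token with label $\ell$ survives with probability
$$\frac{|A|\,p_\ell}{n-1}=\frac{w_\ell}{2\hat m}(1\pm\varepsilon),$$
independently of the others. The expected number of survivors is $\Omega(n/b)$. So the sum of $w^r$ over the survivors is
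$$\frac n{4\hat m}\langle w^{r+1},q^j\rangle(1\pm\varepsilon).$$

For $r=0$ this is the number of survivors. By Lemma 4 the controller obtains a number $z_j=\langle w,q^j\rangle(1\pm\varepsilon)$. The surviving labels are then spread in $B$, giving a distribution $q^{j+1}$. By Lemma 3,
$$z_j\,\langle w^r,q^{j+1}\rangle=\langle w^{r+1},q^j\rangle(1\pm\varepsilon).\tag{3}$$

Applying (3) repeatedly and then (2), we get $z_1\cdots z_{j-1}=\langle w^{j-1},p\rangle(1\pm\varepsilon)$. Since $w_\ell=\hat mp_\ell$ exactly, and $\sum_\ell w_\ell^j=O(b)$,
$$\hat m\,z_1\cdots z_{j-1}=\sum_\ell w_\ell^j\pm O(b\varepsilon)\qquad(1\le j\le J).\tag{4}$$

**Step 4: rounding.** The controller computes $\sum_{j=1}^Jf_j\,\hat m\,z_1\cdots z_{j-1}$. We have $b\varepsilon=\tilde O(b^{3/2}n^{-1/2})=o(1)$. By (1) and (4) the result is $m\pm o(1)$, and rounding it gives $m$.

The program uses $D$ Sample steps, and a bounded number of spreadings and estimates. ∎

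### 6.2 Proof of the Trade-off Theorem

It remains to prove part (b). We may assume $\eta\le1/3$. Put $\gamma=\eta/4$ and $b=\lfloor sn^{-2\gamma}\rfloor$, so that $n^\gamma\le b\le n^{1/3-\gamma}$ for large $n$. Let $h$ be the least power of two with $h\ge bn^\gamma$, and let $K=\max(\kappa,b)$.

For each input $i$, the controller estimates $x_i$ by Lemma 4. If the estimate is at least $2K$, then $x_i\ge K$. Otherwise $x_i\le3K$, and we count the tokens with input $i$ in $R=\lceil6K/b\rceil$ batches. For $r=R,\dots,1$, each of them that is still uncounted joins the current batch with probability $1/r$. This assigns the tokens to batches independently and uniformly, so w.h.p. every batch has at most $b$ tokens. The controller counts each batch by Theorem 3 and adds up the results.

The controller now knows $\min(x_i,K)$ for all $i$. It picks a vector $y$ of size $n$ with the same truncated entries and outputs $\varphi(y)$, which takes $\tilde O(1)$ steps. We can turn $x$ into $y$ by moving units, one at a time, between entries that stay at least $K\ge\kappa$. So $\varphi(y)=\varphi(x)$ by Definition 1.

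The program takes $\tilde O(Rn^\gamma)=\tilde O(n^{3\gamma}(1+\kappa/s))$ steps and relies on polynomially many events that hold w.h.p. Lemma 2 turns it into a net with $\tilde O(h)=\tilde O(sn^{-\gamma})\le s$ places that runs within time $n^\eta(1+\kappa/s)$. ∎

## 7 Application: The Time Complexity of Fixed Nets

We now consider a single net that must work for all large $n$. A predicate is *counting* if there is a constant $K$ with $\varphi(x)=\varphi(\min(x,K))$ for all $x$, where the minimum is taken entrywise. These are the predicates described by the counting constraints of [14].

**Theorem 4.** *Let $\varphi\colon\mathbb N^k\to\{0,1\}$.*

*(a) If $\varphi$ is counting, then a fixed leaderless net computes it within time $O(\log n)$.*

*(b) If $\varphi$ is not counting, and a fixed net of width $s$ computes it within time $T(n)$, then $T(n)>n/(200ks)$ for infinitely many $n$.*

*Proof.* (a) At its first observation, each token picks one of $R$ colours at random. It keeps the set of pairs (input, colour) that it has heard of, and extends it with the set of every token it observes. It outputs $\varphi(c)$, where $c_i$ is the number of colours it has heard of for input $i$.

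With probability at least $1-kK^2/R$, for each $i$ the first $\min(x_i,K)$ tokens with input $i$ pick different colours. W.h.p. all pairs reach all tokens in time $O(\log n)$. Take $R=10kK^2$.

(b) Suppose that the net is correct, with $T(n)\le n/(200ks)$, for all $n\ge n_0\ge3$. Let $x$ be an input whose largest entry $x_i$ exceeds $n_0$, and let $n=|x|$, so that $x_i\ge n/k$.

Apply Theorem 2 at time $t=n/(200ks)$. The runs from $M_x$ and $M_{x-e_i}$ are at distance at most $4/\sqrt{200}<1/3$, and so $\varphi(x)=\varphi(x-e_i)$. Repeating this gives $\varphi(x)=\varphi(\min(x,n_0))$, so $\varphi$ is counting. ∎

The linear bound is attained by exact majority. Consider the net with four places $(\sigma,o)\in\{+,-\}^2$. Here $\sigma$ is the input of a token and never changes, and $o$ is its *opinion*, initially equal to $\sigma$. A token is *active* if $o=\sigma$. There is one rule: *a token that observes an active token adopts its opinion.*

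The two kinds of active tokens compete like two species whose habitats have the sizes of the two inputs. Competition has been used for majority before, with the inputs as the initial populations [15]. Here the inputs keep acting throughout the run, which allows a margin of 1 to matter.

**Theorem 5.** *Let $x$ tokens have input $+$ and $y$ tokens have input $-$, with $n=x+y$ large. If $x>y$, the four-place net reaches a $+$-consensus within time $O(n)$ with probability at least $0.68$. If $x\le y$, it reaches a $-$-consensus within time $O(n)$ with probability at least $0.49$. Consequently a fixed leaderless net computes $[x>y]$ within time $O(n)$.*

*Proof.* A consensus is never left. For the last claim, run a large constant number of copies and assign each observation to a random copy. The copies are then independent. A token outputs 1 if its opinion is $+$ in at least 60% of them.

Order inputs and opinions by $-<+$. The rule is monotone: under the same observations, a run that starts higher stays higher. By monotonicity and symmetry, it suffices to treat $d=x-y\in\{0,1,2\}$. We show that a $+$-consensus is then reached in time $O(n)$ with probability arbitrarily close to, or above,
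$$p_d=\frac1{1+e^{-\pi d/4}} .$$
This is enough, because $p_0=1/2$ and $p_2>p_1>0.686$.

Measure time in units of $n-1$. Let $a$ and $b$ count the active tokens with input $+$ and $-$. They increase at rates $a(x-a)$ and $b(y-b)$, and each decreases at rate $ab$. The total rate is at most $n^2$. Let $\mathcal L$ be the generator, and put $u=a+b$ and $v=u-n/2$. Fix a small $\alpha>0$ and a large constant $C$.

*The number of active tokens.* We have $\mathcal Lv=-uv+d(a-b)/2$. While $n/4\le u\le n/3$, a jump of $u$ therefore goes up with probability at least $1/2+1/50$. By the gambler's ruin estimate, each attempt to cross this range downwards succeeds with probability $e^{-\Omega(n)}$. So the first time $\rho$ with $u\le n/4$ exceeds $C$ with probability $1-o(1)$.

Before $\rho$ we have $\mathcal Lv^2\le-nv^2/2+2n^2$. Dynkin's formula gives $\mathbb E\int_0^{\rho\wedge C}v^2=O(n)$, and so
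$$\mathbb E\int_0^{\rho\wedge C}\frac{|v|+1}n=o(1).\tag{5}$$

*The angle.* Let $\theta=\arctan(a/b)$. It starts at $\pi/4+O(1/n)$. For a smooth function $g$ put $G(a,b)=g(\theta)$. Before $\rho$, the $j$-th partial derivatives of $G$ are $O(n^{-j})$, and Taylor expansion gives
$$\mathcal LG=a(x-u)G_a+b(y-u)G_b+ab\,(G_{aa}+G_{bb})+O\Bigl(\frac{|v|+1}n\Bigr).$$
We have $aG_a+bG_b=0$, $G_a=g'(\theta)\,b/(a^2+b^2)$, and $G_{aa}+G_{bb}=g''(\theta)/(a^2+b^2)$. Hence
$$\mathcal LG=\sin\theta\cos\theta\,\bigl(g''(\theta)+d\,g'(\theta)\bigr)+O\Bigl(\frac{|v|+1}n\Bigr).\tag{6}$$

Stop the process at $\rho\wedge C$, or when $\theta$ leaves $(\alpha,\pi/2-\alpha)$ if this is earlier. Use Dynkin's formula with (5) and (6).

- For $g=e^\theta$, it shows that the expected stopping time is $O_\alpha(1)+o(1)$. So $\theta$ leaves the interval with probability $1-O_\alpha(1/C)-o(1)$.
- For $g=e^{-d\theta}$, or $g=\theta$ if $d=0$, it shows that the stopped value of $g(\theta)$ has mean $g(\pi/4)+o(1)$.

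Since $g(\pi/4)=p_d\,g(\pi/2)+(1-p_d)\,g(0)$ for this second $g$, the angle leaves at the upper end with probability $p_d\pm O(\alpha)\pm O_\alpha(1/C)\pm o(1)$.

*Extinction.* After such an exit, $w=b/u$ is at most $2\alpha$. While $1\le b\le a$, a direct calculation gives
$$\mathcal Lw=-\frac{ab}{u(u+1)}\Bigl(d+\frac{2(a-b)}{u-1}\Bigr)\le0 .$$
A decrease of $b$ lowers $w$ by at least $a/u^2$. We use concavity of the square root for all jumps, and keep the second-order term for this one:
$$\mathcal L\sqrt w\le-\frac{ab}8\,w^{-3/2}\frac{a^2}{u^4}=-\frac18\Bigl(\frac au\Bigr)^3w^{-1/2}\le-\frac1{64}.$$
So the expected time until $b=0$ or $b>a$ is at most $64\sqrt{2\alpha}$. Since $w$ is a supermartingale until then, $b>a$ comes first with probability at most $4\alpha$. Thus $b$ reaches 0 within one more time unit with probability $1-O(\sqrt\alpha)$.

There is always an active token, so now $a\ge1$. Opinion $+$ spreads as an epidemic among the $x\ge n/2$ tokens with input $+$, and from them to all others, in $O(\log n)$ original time units. Choosing $\alpha$ small and then $C$ large completes the proof. ∎

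## 8 Conclusion

Under random scheduling, an IO net with $s$ places needs time $\Omega(m/s)$ to notice one token among $m$ equal ones. For up to $n^{1/3}$ places this is essentially the only obstacle to computing a polynomial-time predicate. Majority and parity are therefore exponentially slower with one-way than with two-way interactions when the number of states is polylogarithmic. For fixed nets, the counting predicates, which are those computable without error, are also exactly those computable with bounded error in sublinear time.

Two questions remain open. Our bounds do not meet beyond $n^{1/3}$ places: for majority the upper bound stays at $n^{2/3+o(1)}$, while the lower bound becomes trivial at $s=n$. And we have shown that a fixed net achieves linear time for majority, but we do not know whether this holds for parity.
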